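\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}

\title{Stochastic Sandpile Model on the complete graph:\\ a parity proof of the stationary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campailla and Forien proved that the stationary density of the Stochastic Sandpile Model on the complete graph with $N$ vertices concentrates exponentially around~$1/2$. We give a one-page proof, by showing that the stationary distribution is at most $N$ times the uniform distribution. This bound uses only parity, conservation of mass and the ergodic theorem for finite Markov chains. The same argument gives the density $(k-1)/2$ that they predicted for instability threshold~$k$. Separately, we give a short algebraic proof of their exact sampling theorem.
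\end{abstract}

\noindent\textbf{Keywords:} Stochastic Sandpile Model; self-organized criticality; random walk on the hypercube.\\
\textbf{MSC2020:} 60K35; 60J10; 82C22.

\section{Introduction}

The Stochastic Sandpile Model (SSM) is the Abelian version~\cite{Dhar99} of a particle system proposed by Manna~\cite{Manna} as an example of \emph{self-organized criticality}~\cite{BTW}. Particles sit on the vertices of a graph. A vertex holding two or more of them topples at rate~$1$, and in a toppling two of its particles take independent random walk steps.

On $\mathbb{Z}^d$, activity dies out or persists according to whether the initial density is below or above a critical value $\rho_c$, which is now known to lie in $(0,1)$ for every~$d$~\cite{RS,ST,HHRR,CFT}. On a finite graph with a sink, one instead adds particles one at a time and lets the system stabilise after each addition. This \emph{driven-dissipative} chain selects its own density~$\rho_s$. The \emph{density conjecture} predicts that $\rho_s=\rho_c$ in the infinite-volume limit. It has been proved in dimension one for the related model of Activated Random Walks (ARW)~\cite{HJJ}.

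On the complete graph, $\rho_s$ can be computed. For ARW this was done by J\'arai, M\"onch and Taggi~\cite{JMT}. Junge, Kaufman and Meisel~\cite{JKM} later gave a shorter argument, based on an Ehrenfest urn, and found the limiting fluctuations. Both works start from the exact sampling theorem of Levine and Liang~\cite{LL}. For the SSM, Campailla and Forien~\cite{CF} proved that $\rho_s=1/2$ with exponential concentration, confirming a suggestion of~\cite{FM}. They also obtained an exact sampling theorem on every finite connected graph.

The purpose of this article is to give a simpler proof of the concentration theorem of~\cite{CF}, stated below as Theorem~\ref{thm-density}. The idea is that the driven-dissipative chain is a random walk on the hypercube, observed along a set of times of density $1/N$. It therefore cannot visit any configuration more than $N$ times as frequently as the walk does. This gives both tails at once, without exact sampling, the Abelian property, drift estimates or tail bounds on avalanches. In an independent section we reprove the exact sampling theorem. The relation to earlier arguments is discussed in Section~\ref{sec-comparison}.

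\section{Definitions and main results}

\subsection{The driven-dissipative Markov chain}\label{sec-chain}

Let $G=(V\cup\{s\},E)$ be a finite connected graph with sink~$s$, and let $p(x,y)$ be the transition probabilities of simple random walk on~$G$. A configuration is an element $\eta\in\N^V$, and $|\eta|=\sum_{x\in V}\eta(x)$ is its number of particles. We write $\one_x$ for the configuration made of one particle at $x\in V$, and we set $\one_s=0$.

When $\eta(x)\geq 2$, \emph{toppling} $x$ replaces $\eta$ with $\eta-2\cdot\one_x+\one_y+\one_z$, where $y$ and $z$ are drawn independently from $p(x,\cdot)$. To \emph{stabilise} $\eta$, we let every such site topple at rate~$1$ until the configuration belongs to $\Sigma=\{0,1\}^V$. Almost surely this takes finitely many topplings, since each particle follows a random walk killed at~$s$.

The driven-dissipative chain $(\eta_t)_{t\in\N}$ on $\Sigma$ is defined by letting $\eta_{t+1}$ be the stabilisation of $\eta_t+\one_x$, where the \emph{driving site} $x$ is uniform in $V\cup\{s\}$. The full configuration can be reached from any other by filling the empty sites. Hence the chain has a unique stationary distribution, denoted by~$\pi$.

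\subsection{Stationary density on the complete graph}\label{sec-density}

For $N\geq2$, let $G_N$ be the complete graph with self-loops on $N$ vertices, one of which is the sink. Thus $|V|=N-1$ and $p(x,y)=1/N$ for all $x\in V$ and $y\in V\cup\{s\}$. On $G_N$ the chain is irreducible, because one step can change any single coordinate: an addition fills an empty site, and it empties an occupied site if both toppled particles go to the sink.

Let $\pi_N$ be the law of $|\eta|$ under~$\pi$. By symmetry $(|\eta_t|)_{t\in\N}$ is itself a Markov chain, and $\pi_N$ is its stationary distribution. The following is \cite[Theorem~2.1]{CF}, with an explicit rate.

\begin{theorem}\label{thm-density}
Let $\varepsilon>0$ and $0<c<2\varepsilon^2$. For all sufficiently large $N$,
\[
\pi_N\Big(\big[(\tfrac12-\varepsilon)N,\,(\tfrac12+\varepsilon)N\big]\Big)\ \geq\ 1-e^{-cN}.
\]
In particular, the law of $|\eta|/N$ under $\pi$ converges to the Dirac mass at $\rho_s=1/2$.
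\end{theorem}

We deduce it from a bound on each individual configuration.

\begin{proposition}\label{prop-uniform}
On $G_N$, we have $\pi(\sigma)\leq N\,2^{-(N-1)}$ for every $\sigma\in\Sigma$.
\end{proposition}

As noted in~\cite{CF}, the uniform choice of the driving site is not essential.

\begin{proposition}\label{prop-driving}
On $G_N$, draw the driving sites from any distribution $\mu$ on $V\cup\{s\}$ with $\mu(V)>0$. Then $\pi$ is still the unique stationary distribution, so Theorem~\ref{thm-density} holds for this chain too.
\end{proposition}

\subsection{Half-topplings and exact sampling}\label{sec-half}

This subsection is not needed for Theorem~\ref{thm-density}. We return to a general graph $G$ and recall the half-topplings of Rolla and Sidoravicius~\cite{RS}.

Take independent \emph{instructions} $(I^{x,j})_{x\in V,\,j\in\N}$, where $I^{x,j}$ is a vertex with law $p(x,\cdot)$. A state is a pair $(\eta,h)\in\N^V\times\N^V$, and $h$ is called the odometer. A \emph{half-toppling} at $x$ moves one particle from $x$ to $I^{x,h(x)}$ and increases $h(x)$ by one. It is \emph{legal} if $\eta(x)\geq2$, or if $\eta(x)=1$ and $h(x)$ is odd. A sequence of legal half-topplings is \emph{stabilising} if no legal half-toppling remains after it. When $h$ is even everywhere, a toppling is a pair of consecutive legal half-topplings at one site, so the stabilisation of Section~\ref{sec-chain} is one such sequence.

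\begin{lemma}[Abelian property \cite{RS}]\label{lem-abelian}
For fixed instructions and a fixed initial state, all stabilising sequences lead to the same final state.
\end{lemma}

The exact sampling theorem of Campailla and Forien~\cite[Section~2.4]{CF} reads as follows.

\begin{theorem}\label{thm-sampling}
Let $G$ be a finite connected graph with a sink. Put one particle on each site of~$V$, and let the initial odometer values $(h_0(x))_{x\in V}$ be i.i.d.\ Bernoulli variables of parameter $1/2$, independent of the instructions. The configuration left by any stabilising sequence of half-topplings has law~$\pi$.
\end{theorem}

\subsection{Outline of the paper}

Section~\ref{sec-comments} contains an extension to other thresholds and a comparison with earlier work. In Section~\ref{sec-proof-density} we prove Proposition~\ref{prop-uniform} and Theorem~\ref{thm-density}. Besides the strong law of large numbers, that section uses two classical facts.
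\begin{itemize}
\item \emph{The ergodic theorem} \cite[Theorem~1.10.2]{Norris}: for an irreducible Markov chain on a finite set, the fraction of time spent in a state converges almost surely to the stationary probability of that state.
\item \emph{Hoeffding's inequality} \cite{Hoeffding}: if $X$ is binomial with parameters $n$ and $q$, then for $a\geq0$ we have $P(|X-nq|\geq a)\leq 2e^{-2a^2/n}$.
\end{itemize}
Proposition~\ref{prop-driving} and Theorem~\ref{thm-sampling} are proved in Section~\ref{sec-proof-sampling}. The standard proof of Lemma~\ref{lem-abelian} is recalled in Appendix~\ref{sec-appendix}.

\section{Comments and perspectives}\label{sec-comments}

\subsection{Other instability thresholds}

In the model with threshold $k\geq2$, a site with at least $k$ particles topples by making $k$ of them jump independently. It is predicted in \cite[Section~3.1]{CF} that on $G_N$ each height $0,\dots,k-1$ is taken by about $N/k$ sites at stationarity. Reading our proof modulo $k$ confirms this (see Section~\ref{sec-proof-k}).

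\begin{theorem}\label{thm-k}
The uniformly driven chain with threshold $k$ on $G_N$ has a unique stationary distribution $\pi^{(k)}$, and $\pi^{(k)}(\sigma)\leq Nk^{-(N-1)}$ for every $\sigma\in\{0,\dots,k-1\}^V$. If $L_\ell$ is the number of sites with exactly $\ell$ particles, then for $0\leq\ell<k$ and $a\geq0$,
\[
\pi^{(k)}\Big(\Big|L_\ell-\frac{N-1}{k}\Big|\geq a\Big)\ \leq\ 2N e^{-2a^2/(N-1)}.
\]
In particular, for fixed $k$, the density concentrates exponentially around $(k-1)/2$.
\end{theorem}

\subsection{Comparison with earlier strategies}\label{sec-comparison}

The proof of Theorem~\ref{thm-density} in~\cite{CF} follows the numbers of active and sleeping particles during one avalanche. Supermartingale estimates, different on the two sides of $1/2$, give a drift for $|\eta_t|$, and a lemma on return times turns the drift into concentration.

The closest argument to ours, and the shortest we know of, is that of Junge, Kaufman and Meisel for ARW \cite[Sections~2 and~3]{JKM}. It has four steps: apply exact sampling, reorder the stabilisation by the Abelian property so that a stationary Ehrenfest urn appears, bound the stabilisation time, and take a union bound over time. They point out that for the SSM the sampling theorem of~\cite{CF} leads to the classical Ehrenfest urn. The idea of comparing the sandpile with an urn and using binomial tails is thus already in~\cite{JKM}; the process $|W_j|$ below is a lazy version of that urn. What is new here is to run a single walk through all the avalanches, treating added and toppled particles alike. No sample from $\pi$ is then needed, nothing has to be reordered, and conservation of mass gives the time change exactly.

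Two other ingredients have precedents. Parities of numbers of visits were used to study the SSM on $\mathbb{Z}$ by Podder and Rolla~\cite{PR}, and computing a mean avalanche size by mass balance goes back to Dhar~\cite{Dhar90}.

In Section~\ref{sec-proof-sampling}, the addition operators and their relations~\eqref{eq-relations} are due to Dhar~\cite{Dhar99}. Sadhu and Dhar~\cite{SD} took square roots in these relations to find the eigenvalues; see also the signed harmonic functions of~\cite{CKSU}. Our contribution there is the observation that the sampler of~\cite{CF} is a product containing one linear factor of each quadratic relation.

\subsection{Critical window}

Taking $a=\sqrt{N\log N}$ in~\eqref{eq-tail} below shows that, with stationary probability at least $1-2/N$, the number of particles is within $\sqrt{N\log N}$ of $(N-1)/2$. This bounds the window asked about in \cite[Section~3.3]{CF}, on the scale found for ARW in~\cite{JMT}. Our argument does not locate the mass inside this window, and it does not address the Gumbel limit suggested for the SSM in~\cite{JKM}.

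\section{Proof of Theorem~\ref{thm-density}: stationary density}\label{sec-proof-density}

\subsection{Proof of Proposition~\ref{prop-uniform}: comparison with the uniform distribution}\label{sec-proof-uniform}

On $G_N$, a particle lands at a uniform vertex whether it is being added or toppled, and wherever it comes from. We may therefore build the whole chain from one i.i.d.\ sequence $Z_1,Z_2,\dots$ of uniform vertices of $V\cup\{s\}$. Each addition takes the next unused term as its destination, and each toppling takes the next two. The clocks deciding which site topples are independent of this sequence.

Start from the empty configuration, and let $T_t$ be the number of terms used in the first $t$ steps of the chain. Every step includes an addition, so $0=T_0<T_1<T_2<\cdots$. Define
\[
W_j=\Big(\sum_{i=1}^{j}\one_{Z_i}\Big)\bmod 2\ \in\Sigma,
\qquad
S_j=\#\{1\leq i\leq j: Z_i=s\}.
\]
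At each step, the walk $(W_j)$ flips a uniformly chosen coordinate or, with probability $1/N$, stays put. It is irreducible with a symmetric transition matrix, so its stationary distribution is uniform on~$\Sigma$.

\medskip\noindent\emph{Parity.} Particles leave a site two at a time, where a jump along a self-loop counts as a departure and an arrival. Hence $\eta_t(x)$ has the parity of the number of arrivals at~$x$. Since $\eta_t(x)\in\{0,1\}$,
\begin{equation}\label{eq-parity}
\eta_t=W_{T_t}\qquad\text{for all }t.
\end{equation}

\noindent\emph{Conservation of mass.} Each of the first $t$ added particles is either still in $V$ or has landed on the sink, so $S_{T_t}=t-|\eta_t|$. As $|\eta_t|<N$, this gives $S_{T_t}/t\to1$ when $t\to\infty$. By the strong law of large numbers, $S_{T_t}/T_t\to1/N$. Therefore
\begin{equation}\label{eq-clock}
T_t/t\longrightarrow N\qquad\text{almost surely.}
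\end{equation}

\noindent\emph{Counting visits.} Let $\sigma\in\Sigma$. The times $T_1,\dots,T_t$ are distinct, so~\eqref{eq-parity} gives
\[
\frac{\#\{1\leq r\leq t:\eta_r=\sigma\}}{t}
\ \leq\
\frac{T_t}{t}\cdot\frac{\#\{1\leq j\leq T_t: W_j=\sigma\}}{T_t}.
\]
Let $t\to\infty$. By the ergodic theorem for $(\eta_t)$, the left side tends almost surely to $\pi(\sigma)$. By~\eqref{eq-clock} and the ergodic theorem for $(W_j)$, the right side tends almost surely to $N\,2^{-(N-1)}$. \qed

\subsection{Concentration around \texorpdfstring{$1/2$}{1/2}}

Under the uniform distribution on $\Sigma$, the number of particles is binomial with parameters $N-1$ and $1/2$. By Proposition~\ref{prop-uniform} and Hoeffding's inequality, for every $a\geq0$,
\begin{equation}\label{eq-tail}
\pi\Big(\Big||\eta|-\frac{N-1}{2}\Big|\geq a\Big)\ \leq\ 2Ne^{-2a^2/(N-1)}.
\end{equation}
Take $N$ large and $a=\varepsilon N-\frac12$. The event in~\eqref{eq-tail} then contains $\{||\eta|-N/2|>\varepsilon N\}$, and the right side equals $\exp(-2\varepsilon^2N+O(\log N))$. This proves Theorem~\ref{thm-density}. \qed

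\subsection{Proof of Theorem~\ref{thm-k}: the same argument modulo \texorpdfstring{$k$}{k}}\label{sec-proof-k}

The chain on $\{0,\dots,k-1\}^V$ is irreducible, since one step can increase any single coordinate by $1$ modulo~$k$ (if the site topples, send all $k$ particles to the sink). In Section~\ref{sec-proof-uniform}, let each toppling use $k$ terms and define $W_j$ modulo~$k$. Then $(W_j)$ is an irreducible random walk on the group $(\mathbb{Z}/k\mathbb{Z})^V$, so its stationary distribution is uniform. Identity~\eqref{eq-parity} holds because particles leave a site $k$ at a time, and~\eqref{eq-clock} holds because $|\eta_t|<kN$. Counting visits gives $\pi^{(k)}(\sigma)\leq Nk^{-(N-1)}$.

Under the uniform distribution, $L_\ell$ is binomial with parameters $N-1$ and $1/k$, so Hoeffding's inequality gives the tail bound. The last claim follows from $|\eta|=\sum_{\ell<k}\ell L_\ell$ and a union bound over~$\ell$. \qed

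\section{Proofs of Proposition~\ref{prop-driving} and Theorem~\ref{thm-sampling}: general driving and exact sampling}\label{sec-proof-sampling}

\subsection{Addition operators}

Let $G$ be any finite connected graph with a sink. For $\eta\in\N^V$, let $\cL(\eta)$ be the law of the stabilisation of $\eta$, seen as a row vector indexed by~$\Sigma$. For $x\in V\cup\{s\}$, let $A_x$ be the stochastic matrix whose row $\sigma$ is $\cL(\sigma+\one_x)$. Thus $A_s$ is the identity, and the chain with driving distribution $\mu$ has transition matrix $\sum_x\mu(x)A_x$. For $x\in V$, put $B_x=\sum_y p(x,y)A_y$.

By Lemma~\ref{lem-abelian}, we may compute $\cL$ with any legal order of half-topplings. The orders below never look at unused instructions, so these remain independent with their original laws.

A sequence of topplings that stabilises $\eta$ is also legal for $\eta+\one_x$. Performing it first gives
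\begin{equation}\label{eq-add}
\cL(\eta+\one_x)=\cL(\eta)A_x .
\end{equation}
In particular, row $\sigma$ of $A_xA_y$ is $\cL(\sigma+\one_x+\one_y)$, which is symmetric in $x$ and~$y$. Also, for $x\in V$, toppling $x$ first gives $\cL(\sigma+2\cdot\one_x)=\sum_{y,z}p(x,y)p(x,z)\cL(\sigma+\one_y+\one_z)$. Hence
\begin{equation}\label{eq-relations}
A_xA_y=A_yA_x
\quad\text{and}\quad
A_x^2=B_x^2
\qquad\text{for all }x,y\in V.
\end{equation}

\subsection{Proof of Proposition~\ref{prop-driving}: changing the driving}

Let $Q$ be the transition matrix for uniform driving. It commutes with each $A_x$, so $\pi A_xQ=\pi QA_x=\pi A_x$. Uniqueness of the stationary distribution of $Q$ gives $\pi A_x=\pi$. Thus $\pi$ is stationary for every driving distribution, on every graph.

For uniqueness on $G_N$, it suffices to reach the empty configuration from any other. Fix $x\in V$ with $\mu(x)>0$, and add particles at $x$ until it holds two. With positive probability, each toppling then sends one particle to the sink and one to another occupied site, as long as there is one, and the last toppling sends both particles to the sink. This empties the graph. \qed

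\subsection{Proof of Theorem~\ref{thm-sampling}: a product formula}

Let $\nu$ be the law of the final configuration. Begin by half-toppling once each site $x$ with $h_0(x)=1$. This is legal, since $x$ still has a particle and an odd odometer when its turn comes. The odometer is now even everywhere. The particles have independent positions, the one from $x$ having law $\frac12\delta_x+\frac12p(x,\cdot)$. Repeated use of~\eqref{eq-add} therefore gives
\[
\nu=\cL(0)\prod_{x\in V}\frac{A_x+B_x}{2}.
\]
By~\eqref{eq-relations}, the factors commute and $(A_x+B_x)(A_x-B_x)=0$. It follows that
\[
\nu A_x=\nu B_x=\sum_y p(x,y)\,\nu A_y\qquad\text{for all }x\in V.
\]
So for each $\sigma\in\Sigma$, the function $x\mapsto(\nu A_x)(\sigma)$ on $V\cup\{s\}$ is harmonic at every vertex other than~$s$. By the maximum principle it is constant, equal to its value $\nu(\sigma)$ at~$s$. Hence $\nu A_x=\nu$ for all $x$, so $\nu$ is stationary and $\nu=\pi$. \qed

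\appendix
\section{Appendix: proof of Lemma~\ref{lem-abelian}}\label{sec-appendix}

Let $m_\gamma(x)$ be the number of half-topplings at $x$ in a legal sequence $\gamma$ started from $(\eta,h)$. After $\gamma$, the odometer is $h+m_\gamma$ and the number of particles at $x$ is
\begin{equation}\label{eq-count}
\eta(x)-m_\gamma(x)+\sum_{y\in V}\#\big\{j:\ h(y)\leq j<h(y)+m_\gamma(y),\ I^{y,j}=x\big\}.
\end{equation}
The final state thus depends only on $m_\gamma$. By symmetry, it suffices to show that $m_\alpha\leq m_\beta$ whenever $\alpha$ is legal and $\beta$ is stabilising.

Suppose not. Let $\gamma$ be the longest initial segment of $\alpha$ with $m_\gamma\leq m_\beta$, and let $x$ be the next site of~$\alpha$. Then $m_\gamma(x)=m_\beta(x)$. By~\eqref{eq-count}, the site $x$ has at least as many particles after $\beta$ as after $\gamma$, and it has the same odometer. A half-toppling at $x$ is legal after $\gamma$, hence also after~$\beta$. This contradicts the assumption that $\beta$ is stabilising. \qed

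\begin{thebibliography}{99}

\bibitem{BTW} Bak, P., Tang, C., Wiesenfeld, K.: Self-organized criticality: An explanation of the $1/f$ noise. \emph{Phys. Rev. Lett.} \textbf{59} (1987), 381--384.

\bibitem{CF} Campailla, C., Forien, N.: Stochastic Sandpile Model: exact sampling and complete graph. \emph{Electron. J. Probab.} (2026). arXiv:2507.01572.

\bibitem{CFT} Campailla, C., Forien, N., Taggi, L.: The critical density of the Stochastic Sandpile Model (2024). arXiv:2410.18905.

\bibitem{CKSU} Campailla, C., Kaiser, R., Sava-Huss, E., \"Uberbacher, J.: Stochastic sandpile on $\mathbb{Z}$ mixes in linear time (2026). arXiv:2612.07571.

\bibitem{Dhar90} Dhar, D.: Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.} \textbf{64} (1990), 1613--1616.

\bibitem{Dhar99} Dhar, D.: Some results and a conjecture for Manna's stochastic sandpile model. \emph{Physica A} \textbf{270} (1999), 69--81.

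\bibitem{FM} Fey, A., Meester, R.: Critical densities in sandpile models with quenched or annealed disorder. \emph{Markov Process. Related Fields} \textbf{21} (2015), 57--83.

\bibitem{Hoeffding} Hoeffding, W.: Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{HHRR} Hoffman, C., Hu, Y., Richey, J., Rizzolo, D.: Active phase for the Stochastic Sandpile on $\mathbb{Z}$ (2022). arXiv:2212.08293.

\bibitem{HJJ} Hoffman, C., Johnson, T., Junge, M.: The density conjecture for activated random walk (2024). arXiv:2406.01731.

\bibitem{JMT} J\'arai, A. A., M\"onch, C., Taggi, L.: The number of particles in activated random walk on the complete graph (2023). arXiv:2304.10169.

\bibitem{JKM} Junge, M., Kaufman, H., Meisel, J.: Scaling limit and density conjecture for activated random walk on the complete graph (2026). arXiv:2604.04747.

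\bibitem{LL} Levine, L., Liang, F.: Exact sampling and fast mixing of activated random walk. \emph{Electron. J. Probab.} \textbf{29} (2024), Paper No. 184.

\bibitem{Manna} Manna, S. S.: Two-state model of self-organized criticality. \emph{J. Phys. A} \textbf{24} (1991), L363--L369.

\bibitem{Norris} Norris, J. R.: \emph{Markov Chains}. Cambridge University Press, 1997.

\bibitem{PR} Podder, M., Rolla, L. T.: Uniform threshold for fixation of the stochastic sandpile model on the line. \emph{J. Stat. Phys.} \textbf{182} (2021).

\bibitem{RS} Rolla, L. T., Sidoravicius, V.: Absorbing-state phase transition for driven-dissipative stochastic dynamics on $\mathbb{Z}$. \emph{Invent. Math.} \textbf{188} (2012), 127--150.

\bibitem{SD} Sadhu, T., Dhar, D.: Steady state of stochastic sandpile models. \emph{J. Stat. Phys.} \textbf{134} (2009), 427--441. arXiv:0809.2615.

\bibitem{ST} Sidoravicius, V., Teixeira, A.: Absorbing-state transition for stochastic sandpiles and activated random walks. \emph{Electron. J. Probab.} \textbf{22} (2017), Paper No. 33.

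\end{thebibliography}
\end{document}
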